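\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\bfD}{{\mathbf D}}
\newcommand{\bfDbar}{{\overline{\mathbf D}}}
\newcommand{\bfPbar}{{\overline{\mathbf P}}}
\newcommand{\Dbc}{D^b_c}
\newcommand{\pH}{{{}^p\!H}}
\newcommand{\Psit}{\Psi_{\mathit{tot}}}
\newcommand{\bc}{\mathit{bc}}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\id}{\mathit{id}}
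\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hom}{\mathit{Hom}}

\begin{document}

\title{Nearby cycles on N\'eron models and Tannaka groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Perverse sheaf, convolution product, semiabelian scheme, N\'eron model, nearby cycles, Tannakian category}
\subjclass[2020]{Primary 14K05; Secondary 14F20, 14D06, 18M25.}

\begin{abstract}
For any semiabelian scheme over a valuation ring, we show that the nearby cycles on all components of the N\'eron model together form a faithful tensor functor for the convolution of $l$-adic perverse sheaves. This removes the admissibility hypothesis from Kr\"amer's degeneration theorem for Tannaka groups. The proof rests on a base change theorem for N\'eron models, which holds exactly when only finitely many components contribute to the cohomology and which implies that the Euler characteristic is conserved.
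\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Modulo the objects of Euler characteristic zero, the $l$-adic perverse sheaves on a semiabelian variety form a Tannakian category under convolution, so that each perverse sheaf $P$ comes with an algebraic group $G(P)$. For tori this is due to Gabber and Loeser~\cite{GaL} and for complex abelian varieties to Kr\"amer and Weissauer~\cite{KrW}. Kr\"amer~\cite{Kr} has combined the two cases under a generic vanishing assumption, which after work of Weissauer~\cite{We} and of Esnault and Kerz~\cite{EK} has now been proved in all characteristics by Roy Choudhury and Shuddhodan~\cite{RS}. One often gets hold of the groups $G(P)$ by degeneration. On an abelian scheme the nearby cycles are a tensor functor and hence yield a subgroup of $G(P)$, see~\cite[sect.~14]{KrW}. For an abelian variety which degenerates to a semiabelian one, the same conclusion is obtained in~\cite[th.~6.4]{Kr} for the {\em admissible} perverse sheaves, those whose Euler characteristic does not drop in the degeneration. This condition fails already for a skyscraper sheaf whose support runs off to the boundary. In this note we remove it. The missing part of the Euler characteristic turns out to sit on the other components of the N\'eron model, and the nearby cycles on all components together are a tensor functor on the entire category, see theorem~\ref{thm:tensor}.

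\medskip

To be more precise, let $V$ be a valuation ring whose fraction field $K$ is algebraically closed, for instance the normalization of a Henselian discrete valuation ring in an algebraic closure. The rank and the characteristics are arbitrary. Put $S=\Spec(V)$, with generic point $\eta$ and closed point $s=\Spec(k)$. We fix a prime $l$ invertible in $V$ and write $\bfD(-)=\Dbc(-,\Lambda)$ for $\Lambda=\overline{\bbQ}_l$. Let $X\to S$ be a semiabelian scheme, whose generic fibre need not be proper. The translates of $X$ by the points of $X(K)$ glue to a group scheme $N$ which we call the {\em N\'eron model}. The components $N_s^\alpha$ of its special fibre are indexed by the usually infinite group
\[
 \Phi \;=\; X(K)/X(V).
\]
For a torus the map $X(K)\to\Phi$ is the tropicalization. Any $F\in\bfD(X_\eta)$ has nearby cycles $\Psi_\alpha(F)\in\bfD(N_s^\alpha)$ for each $\alpha\in\Phi$, and $\Psi_0$ is the functor studied in~\cite{Kr}. We will show that
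\begin{enumerate}
\smallskip
\item[(a)] the base change morphism
\[
 \bigoplus_{\alpha\in\Phi} H^\bullet_c(N_s^\alpha,\Psi_\alpha(F)) \;\longrightarrow\; H^\bullet_c(X_\eta,F)
\]
is an isomorphism if and only if all but finitely many summands vanish, and likewise in families (theorem~\ref{thm:bc}),

\smallskip
\item[(b)] this condition holds after a twist by any character whose restriction to the maximal torus of $X_s$ is generic, and for every $F$ we have
\[
 \chi(F) \;=\; \sum_{\alpha\in\Phi}\chi(\Psi_\alpha(F))
\]
(theorem~\ref{thm:generic} and corollary~\ref{cor:euler}),

\smallskip
\item[(c)] $\Psit=(\Psi_\alpha)_{\alpha\in\Phi}$ is an exact faithful tensor functor, so for every perverse sheaf $P$ we have a closed immersion $G(\Psit(P))\hookrightarrow G(P)$ (theorem~\ref{thm:tensor}).
\end{enumerate}

\smallskip
\noindent
In (c) the grading by $\Phi$ defines a diagonalizable subgroup of $G(P)$. It is trivial precisely for admissible $P$, and in that case we recover~\cite[th.~6.4]{Kr}. In general the group $G(\Psi_0(P))$ is a subquotient of $G(P)$, see corollary~\ref{cor:groups}. This cannot be improved: in example~\ref{ex:optimal} it is not isomorphic to any subgroup of $G(P)$. The failure of admissibility also becomes a source of information, since a drop of the Euler characteristic by one gives a pseudo-reflection in $G(P)$.

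\medskip

The closest earlier result towards (b) is the inequality $\chi(\Psi_0(P))\leq\chi(P)$ for perverse sheaves in~\cite[lemma~6.2]{Kr}. We reuse the direct summand argument given there, together with the comparison of $Rf_!$ and $Rf_*$ from~\cite{GaL}. For tori in residue characteristic zero, our formula should also be compared with the tropical Fubini theorem for motivic volumes of Nicaise and Payne~\cite{NP}. The main work lies in showing that nothing is left on the boundary of the N\'eron model. For this we put all translates of $F$ into one family and make it locally acyclic by an alteration of the parameter space. The existence of such alterations is a variant of Orgogozo's theorem~\cite{Or}, which we derive from the results of Hansen and Scholze~\cite{HS}; for related uniformity statements see~\cite{Ito}. Parts (a) and (b) do not use the generic vanishing theorem for abelian varieties. The preprint~\cite{RS} enters only in section~\ref{sec:tannaka}, where it supplies the assumption under which the categories of~\cite{Kr} are defined.

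\medskip

\section{N\'eron models and nearby cycles} \label{sec:neron}

We assume $V\neq K$, as otherwise there is nothing to prove. By an $S$-scheme we mean a separated scheme of finite presentation over $S$, the only exceptions being the N\'eron model and certain normalizations. Besides $\Lambda$ we use as coefficients the ring of integers $\calO$ of a finite extension of $\bbQ_l$ and its quotients $\calO_n=\calO/\varpi^n$, where $\varpi$ is a uniformizer. Over $\calO_n$ all constructible complexes are required to have finite Tor-dimension. Tensor products are derived. For a complex $F$ over $\calO$ we put $F_n=F\otimes_\calO\calO_n$, and we call $F$ {\em torsion} if $F\otimes_\calO\Lambda=0$. We abbreviate universally locally acyclic by ULA.

\medskip

For an $S$-scheme $W$ with fibres $j:W_\eta\to W$ and $i:W_s\to W$, the nearby cycles functor is $\Psi=i^*Rj_*$. By~\cite[th.~1.7]{HS} the functor $Rj_*$ is an equivalence from the constructible complexes on $W_\eta$ to the ULA complexes on $W$, with inverse $j^*$. The functor $\Psi$ preserves constructibility and commutes with Verdier duality, exterior products, smooth pull-back, proper direct images and change of coefficients. Over $\Lambda$ it is exact for the perverse $t$-structures~\cite[th.~1.7 and~1.9]{HS}. If $B$ is another $S$-scheme and $\calE\in\Dbc(W\times_S B,\calO_n)$ is ULA over $B$, then
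\begin{equation} \label{eq:projection}
 \Psi(\calE_\eta\otimes\pr_B^*M)\;\cong\;\calE_s\otimes\pr_B^*\Psi(M)
 \quad\textnormal{for}\quad M\in\Dbc(B_\eta,\calO_n).
\end{equation}
Indeed $\calE\otimes\pr_B^*(-)\cong R\calH om(\calE',\pr_B^!(-))$ for the relative dual $\calE'$ of $\calE$ by~\cite[sect.~3]{HS}, and the latter functor commutes with $Rj_*$.

\medskip

For a morphism $f$ of $S$-schemes, adjunction gives $Rf_!Rj_*\to Rj_*Rf_!$. Restricting to the special fibre we get the first arrow in
\begin{equation} \label{eq:factor}
 Rf_!\Psi(F)\;\xrightarrow{\;\bc_f\;}\;\Psi(Rf_!F)\;\longrightarrow\;\Psi(Rf_*F)\;\longrightarrow\;Rf_*\Psi(F).
\end{equation}
The other two arrows are the forget support map and the usual base change map. As in the proof of~\cite[lemma~6.2]{Kr}, the composite is the forget support map for $\Psi(F)$. The morphisms $\bc_f$ are compatible with composition, smooth base change, exterior products and twists by local systems on the target. In each case one has to compare two morphisms over $S$ into a complex of the form $Rj_*(-)$, and these agree because they agree on the generic fibre.

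\begin{lem} \label{lem:neron}
There is a smooth separated commutative group scheme $N$ over $S$ with $N_\eta=X_\eta$ and $N(V)=X(K)$ which contains $X$ as an open subgroup and is covered by the translates $X+x$ for $x\in X(K)$. The component group of $N_s$ is $\Phi$.
\end{lem}

{\em Proof.} Any finitely generated $V$-subalgebra of $K$ has the form $V[1/h]$. So the closure of a point $x\in X(K)$ in $X$ maps isomorphically onto a quasi-compact open subset $S_x\subseteq S$, the largest one over which $x$ extends to a section. Take a copy of~$X$ for each $x\in X(K)$, and glue the copies for $x$ and $y$ over $S_{x-y}$ via the translation by $x-y$. The graph of this gluing is the preimage of the closure of $x-y$ under the difference map $X\times_S X\to X$. It is closed, so the resulting scheme $N$ is separated. The addition from the copies for $x$ and $y$ to the one for $x+y$ defines the group law. Two copies meet in the special fibre if and only if $S_{x-y}=S$, which means that $x-y\in X(V)$. \qed

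\medskip

For a finite subset $J\subseteq\Phi$ with $0\in J$, let $N^J\subseteq N$ be the union of the translates $X+x$ with class in $J$. This is an $S$-scheme, it is stable under $X$, and its fibres are $X_\eta$ and $\coprod_{\alpha\in J}N_s^\alpha$. If $Y$ is any $S$-scheme and $F$ is a complex on $X_\eta\times Y_\eta$, we denote by $\Psi_\alpha(F)$ the restriction of its nearby cycles to $N_s^\alpha\times Y_s$. For $x\in X(K)$ with class $\alpha$, the translation $t_x$ identifies this restriction with the complex
\[
 \Psi^x(F)\;=\;\Psi(t_x^*F)\quad\textnormal{on}\quad X_s\times Y_s.
\]
We write $p$ for any of the projections to $Y$ or to its fibres.

\medskip

For a semiabelian variety $H$ over an algebraically closed field, let $\pi_l(H)$ be its $l$-adic Tate module and $\Pi(H)_l$ the group of continuous characters $\rho:\pi_l(H)\to\Lambda^*$. We call a subset of $\Pi(H)_l$ {\em thin} if it lies in the zero locus of a non-zero element of $\calO[[\pi_l(H)]]$ for some $\calO$. A statement holds for {\em generic} $\rho$ if it holds outside a thin subset. Finite unions of thin subsets are thin, and $\Pi(H)_l$ itself is not thin. The next lemma extends~\cite[sect.~7]{Kr} to our setting.

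\begin{lem} \label{lem:characters}
There is a natural embedding $\pi_l(X_s)\hookrightarrow\pi_l(X_\eta)$. For $\rho\in\Pi(X_\eta)_l$ the corresponding local system extends to a local system $L_\rho$ on $N$ which satisfies $m^*L_\rho\cong L_\rho\boxtimes L_\rho$ for the group law $m$, and which on $X_s$ is given by the restriction of $\rho$.
\end{lem}

{\em Proof.} The morphism $[l^n]:N\to N$ is \'etale, and it is surjective because $X(K)$ and the fibres of $X$ are divisible. Its kernel is \'etale and separated over $S$ and all its $K$-points extend to sections, so it is the constant group $X(K)[l^n]$. Hence $[l^n]$ is a torsor under this group, and these torsors define $L_\rho$. Over $X_s$ they are induced from the torsors $[l^n]:X_s\to X_s$ via the inclusions $X_s[l^n]\subseteq N_s[l^n]=X(K)[l^n]$. \qed

\medskip

Writing $F_\rho=F\otimes L_\rho$ we therefore have $\Psi^x(F_\rho)\cong\Psi^x(F)_\rho$. Note that the preimage of a thin subset under the restriction map $\Pi(X_\eta)_l\to\Pi(X_s)_l$ is thin.

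\medskip

\section{The family of translates} \label{sec:translates}

Fix an $S$-scheme $Y$, put $W=X\times_S Y$, and let $F\in\Dbc(W_\eta,\calO)$. To control the infinitely many complexes $\Psi^x(F)$ we consider $U=X_\eta$ as a parameter space and denote by $E$ the pull-back of $F$ under
\[
 W_\eta\times U\;\longrightarrow\;W_\eta,\quad (u,y,x)\mapsto(u+x,y).
\]
The fibre of $E$ over $x\in U(K)$ is $t_x^*F$. An automorphism over $U$ turns $E$ into a constant family, so $E$ is ULA over $U$.

\medskip

Let $B$ be an integral proper $S$-scheme whose generic fibre contains $U$ as an open subset, and let $\Omega$ be an algebraic closure of its function field. By a {\em model} we mean an integral proper $B$-scheme whose function field is a finite subextension of $\Omega$. Models are flat and hence of finite presentation over $S$ by~\cite[cor.~I.3.4.7]{RG}. We say that a section $\sigma$ of a scheme over $B$ {\em lies over} $x\in X(K)$ if $\sigma(\eta)$ maps to the point $x$ of $U$. The following facts will be proved in the appendix.

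\begin{lem} \label{lem:models}
There is a model $B_1$ with the following properties, where $B^+$ is its normalization in $\Omega$ and $\Gamma$ is the group of automorphisms of $\Omega$ over its function field.\smallskip
\begin{enumerate}
\item[\em (a)] The pull-back of $E_n$ extends uniquely to a complex $\calE_n\in\Dbc(W\times_S B^+,\calO_n)$ which is ULA over $B^+$. We have $\calE_n\otimes\calO_1\cong\calE_1$ and $\gamma^*\calE_n\cong\calE_n$ for $\gamma\in\Gamma$. The complex $\calE_n$ descends to a ULA extension of $E_n$ over a model $B_n$ finite over $B_1$, and for $n=1$ over $B_1$ itself.\smallskip
\item[\em (b)] Every closed point in the special fibre of a model has the form $\sigma(s)$ for a section $\sigma$ lying over some $x\in X(K)$.\smallskip
\item[\em (c)] Let $W'$ be of finite type over $k$ and let $\Sigma\subseteq W'\times B_{1,s}$ be locally closed. Its preimage $\Sigma^+\subseteq W'\times B_s^+$ has only finitely many $\Gamma$-invariant open and closed subsets. Each non-empty one contains a point $(w,\sigma(s))$, where $w\in W'(k)$ and $\sigma$ is a section of $B^+$ lying over some $x\in X(K)$.
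\end{enumerate}
\end{lem}

By the valuative criterion, for every $x\in X(K)$ there is a section $\sigma$ of $B^+$ lying over $x$. For any such section of $B^+$ or of $B_n$, the complex $\sigma^*\calE_n$ is a ULA extension of $t_x^*F_n$. Hence
\begin{equation} \label{eq:fibre}
 \calE_n|_{W_s\times\{\sigma(s)\}}\;\cong\;\Psi^x(F_n).
\end{equation}

Now let $Z\subseteq B_s$ be closed, and let $X(K)_Z$ be the set of all $x\in X(K)$ which in $B$ specialize to a point of $Z$. Let $f:W_s\to W'$ be a morphism of separated schemes of finite type over $k$. We denote by $\calR$ either the functor $Rf_!$ or the cone of $Rf_!\to Rf_*$, and we use the same letter after a base change. A lisse sheaf $L$ of free $\calO$-modules will be called {\em residually unipotent} if $L/\varpi L$ is an iterated extension of constant sheaves.

\begin{prop} \label{prop:uniform}
There is a finite subset $\Xi\subseteq X(K)_Z$ with the following property. Let $L$ be residually unipotent on $W_s$, and suppose that $\calR(\Psi^x(F)\otimes L)$ is torsion for all $x\in\Xi$. Then there is an integer $e$ such that $\varpi^e$ kills the cohomology sheaves of
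\[
 \calR(\Psi^x(F_n)\otimes L)\quad\textit{for all}\quad x\in X(K)_Z\quad\textit{and all}\quad n\geq1.
\]
\end{prop}

{\em Proof.} By Deligne's generic base change theorem~\cite[th.~1.9]{De} and Noetherian induction, we can partition the preimage of $Z$ in $B_{1,s}$ into finitely many locally closed subschemes $Z'$ such that the formation of $\calR(\calE_1|_{W_s\times Z'})$ commutes with every base change in $Z'$. We then partition each $W'\times Z'$ into finitely many locally closed subsets $\Sigma$ on which the cohomology sheaves of this complex are locally constant. By lemma~\ref{lem:models}~(c) each $\Sigma^+$ is the disjoint union of finitely many minimal non-empty $\Gamma$-invariant open and closed subsets. In each of these we pick a point $(w,\sigma(s))$ with~$\sigma$ lying over some $x$, and we let $\Xi$ be the set of these $x$.

\medskip

For residually unipotent $L$ the complex $\calE_n\otimes L$ on $W_s\times B_s^+$ is an iterated extension of copies of $\calE_1$. So over the preimage of each $Z'$ in $B_s^+$, the complex $\calR(\calE_n\otimes L)$ again commutes with base change, and its cohomology sheaves are locally constant on each $\Sigma^+$. The isomorphism type of its stalk cohomology is therefore a locally constant function on $\Sigma^+$. This function is $\Gamma$-invariant by lemma~\ref{lem:models}~(a), hence constant on each of the minimal subsets.

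\medskip

By~\eqref{eq:fibre} the stalk at any point $(w,\sigma(s))$ with $\sigma$ over $x$ is $\calR(\Psi^x(F_n)\otimes L)_w$. At the finitely many chosen points this is the reduction modulo $\varpi^n$ of a perfect torsion complex over $\calO$ which does not depend on $n$. Such a complex is the direct sum of its shifted cohomology modules, so it is killed by a power of $\varpi$. The largest of these powers then works for all $x\in X(K)_Z$ and all $w\in W'(k)$. \qed

\medskip

\section{The base change theorem} \label{sec:bc}

The N\'eron model is in general not even quasi-compact. Nevertheless it satisfies the conclusion of the proper base change theorem as soon as the obvious finiteness condition is met.

\begin{thm} \label{thm:bc}
Let $Y$ be an $S$-scheme and $F\in\bfD(X_\eta\times Y_\eta)$. For a finite subset $J\subseteq\Phi$ with $0\in J$ the following conditions are equivalent:\smallskip
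\begin{enumerate}
\item[\em (a)] We have $Rp_!\Psi_\alpha(F)=0$ for all $\alpha\notin J$.\smallskip
\item[\em (b)] For every finite subset $I\supseteq J$ of $\Phi$ we have an isomorphism
\[
 \bc_p:\;\;\bigoplus_{\alpha\in I}Rp_!\Psi_\alpha(F)\;\stackrel{\sim}{\longrightarrow}\;\Psi(Rp_!F).
\]
\end{enumerate}
\end{thm}

{\em Proof.} Comparing $I=J$ with $I=J\cup\{\alpha\}$ shows that (b) implies (a). For the converse it suffices to treat $I=J$. We choose an integral structure $F\in\Dbc(W_\eta,\calO)$ and must show that the cone $C$ of $\bc_p$ is torsion. By Nagata's theorem~\cite{Con} we can embed $N^J$ as an open subscheme in an integral proper $S$-scheme $B$. We use the notations of section~\ref{sec:translates} with
\[
 Z\;=\;B_s\setminus N_s^J.
\]
If the class of $x\in X(K)$ lies in $J$, then $x$ extends to a section of $N^J$ and so does not specialize into $Z$. Hence (a) says that $Rp_!\Psi^x(F)$ is torsion for all $x\in X(K)_Z$. Proposition~\ref{prop:uniform} with $\calR=Rp_!$ and $L=\calO$ gives an integer $e$ such that
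\begin{equation} \label{eq:killed}
 \varpi^e\cdot\calH^\bullet(Rp_!\Psi^x(F_n))\;=\;0\quad\textnormal{for all $x\in X(K)_Z$ and all $n$}.
\end{equation}

\medskip

We first express $C$ in terms of the boundary. Let $v$ denote the open embedding $U\hookrightarrow B_\eta$ and its base changes, and consider the projections
\[
 g:\;W\times_S N^J\to W,\qquad \bar g:\;W\times_S B\to W,\qquad q:\;W_s\times Z\to Y_s.
\]
Since $\bar g$ is proper, the cone of $\bc_g$ for the complex $E$ is the direct image to $W_s$ of the restriction of $\Psi(v_!E)$ to $W_s\times Z$. On the other hand, $(u,y,x)\mapsto(u,y,u+x)$ is an automorphism of $W\times_S N^J$ over $W$. It identifies $E$ with the pull-back of $F$ under the projection to $N^J_\eta\times Y_\eta$. By smooth base change along $p:W\to Y$, the same cone is therefore isomorphic to $p^*C$. Applying $Rp_!$ to both descriptions, we get
\[
 R\Gamma_c(X_s,\calO)\otimes C\;\cong\;\Theta,\quad\textnormal{where}\quad
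 \Theta\;=\;Rq_!\bigl(\Psi(v_!E)|_{W_s\times Z}\bigr).
\]
The first factor is not torsion, because of its cohomology in top degree. So it will be enough to show that $\Theta$ is torsion.

\medskip

For this we work modulo $\varpi^n$ and insert an auxiliary complex $M\in\Dbc(U,\calO_n)$, putting
\[
 \Theta_n(M)\;=\;Rq_!\bigl(\Psi(v_!(E_n\otimes\pr_U^*M))|_{W_s\times Z}\bigr).
\]
Let $\pi:B_n\to B$ be the model from lemma~\ref{lem:models}~(a), let $U_n$ and $Z_n$ be the preimages of $U$ and $Z$, and let $v_n:U_n\hookrightarrow B_{n,\eta}$ be the open embedding. Suppose first that $M=R\pi_*M'$ with $M'\in\Dbc(U_n,\calO_n)$. Since $\pi$ is proper, we have
\[
 v_!(E_n\otimes\pr_U^*M)\;\cong\;R(\id\times\pi)_*\bigl(\calE_{n,\eta}\otimes\pr^*(v_{n!}M')\bigr).
\]
From~\eqref{eq:projection} and the projection formula it then follows that
\[
 \Theta_n(R\pi_*M')\;\cong\;R\pr_{Y_s*}\bigl(\calC_n\otimes\pr_{Z_n}^*(\Psi(v_{n!}M')|_{Z_n})\bigr),
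\]
where $\calC_n=R(p\times\id)_!(\calE_n|_{W_s\times Z_n})$ is a complex on $Y_s\times Z_n$. By lemma~\ref{lem:models}~(b) and~\eqref{eq:fibre}, the stalks of $\calC_n$ at closed points are stalks of complexes $Rp_!\Psi^x(F_n)$ with $x\in X(K)_Z$. So its cohomology sheaves are killed by $\varpi^e$ in view of~\eqref{eq:killed}. They are concentrated in a range of $d$ consecutive degrees that does not depend on $n$, since over $B^+$ the complex $\calE_n$ is an iterated extension of copies of $\calE_1$. Hence for $c=de$ the endomorphism $\varpi^c$ of $\calC_n$ is zero in the derived category. We conclude that $\varpi^c$ kills $\Theta_n(R\pi_*M')$ for all $n$ and all $M'$.

\medskip

Now let $M$ be arbitrary in $D^{\geq0}$. The Tor-amplitude of $E_n$ is bounded independently of $n$, so there is an integer $a$ with $\Theta_n(M)\in D^{\geq a}$ for all such $M$ and all $n$. We claim that
\[
 \varpi^{c(r-a+1)}\cdot\calH^r(\Theta_n(M))\;=\;0\quad\textnormal{for all}\quad r\geq a-1.
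\]
This is clear for $r=a-1$. Since $\pi$ is surjective, the morphism $M\to R\pi_*\pi^*M$ is injective on $\calH^0$, so its cone $M''$ again lies in $D^{\geq0}$. The claim then follows by induction on $r$ from the exact sequence
\[
 \calH^{r-1}(\Theta_n(M''))\;\longrightarrow\;\calH^r(\Theta_n(M))\;\longrightarrow\;\calH^r(\Theta_n(R\pi_*\pi^*M)).
\]
For $M=\calO_n$ we have $\Theta_n(M)=\Theta\otimes\calO_n$, and our bound does not depend on $n$. Passing to the limit on stalks, we see that $\Theta$ is torsion. \qed

\medskip

Condition (a) is not automatic. For the constant sheaf every component $N_s^\alpha$ has non-zero cohomology, so the condition fails whenever $\Phi$ is infinite. We will see next that a character twist remedies this.

\medskip

\section{Generic character twists} \label{sec:twists}

Let $T\subseteq X_s$ be the maximal torus, put $A=X_s/T$, and for an $S$-scheme $Y$ consider the quotient map $f:X_s\times Y_s\to A\times Y_s$. We need the following form of a result of Gabber and Loeser.

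\begin{lem} \label{lem:GL}
For any $H\in\bfD(X_s\times Y_s)$ there is a thin subset $\calS\subset\Pi(T)_l$ such that $Rf_!(H_\rho)\to Rf_*(H_\rho)$ is an isomorphism for all $\rho\in\Pi(X_s)_l$ with $\rho|_T\notin\calS$.
\end{lem}

{\em Proof.} The $T$-torsor $f$ is trivial over the members of a finite open cover of its base. Over each of them $L_\rho$ is the exterior product of $L_{\rho|_T}$ with a local system of rank one on the base, and the latter factor does not affect the claim. So we may replace $f$ by a projection $T\times O\to O$ and take $\rho\in\Pi(T)_l$. By~\cite[cor.~2.3.2]{GaL}, see also~\cite[lemma~2.2]{Kr}, the forget support map is then an isomorphism for at least one character $\rho_0\in\Pi(T)_l$.

\medskip

Choose an integral structure on $H$. As in the definition of the Mellin transform~\cite[sect.~3.3]{GaL}, twist $H$ by the tautological character with values in the Artinian quotients of $R=\calO[[\pi_l(T)]]$. The cones of the resulting forget support maps are iterated extensions of the cone for $H_1$, so they are all locally constant along one finite stratification of $O$ with connected strata. At a closed point of each stratum their stalks define a perfect complex over $R$, whose derived fibre at $\rho$ is the stalk of the cone for $H_\rho$. These finitely many perfect complexes are acyclic at $\rho_0$. Hence their cohomology is killed by a non-zero element of $R$, and we can take $\calS$ to be its zero locus. \qed

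\begin{thm} \label{thm:generic}
For any $F\in\bfD(X_\eta\times Y_\eta)$ there is a thin subset $\calS\subset\Pi(T)_l$ with the following property. If $\rho\in\Pi(X_\eta)_l$ and $\rho|_T\notin\calS$, then in
\[
 \bigoplus_{\alpha\in\Phi}Rp_!\Psi_\alpha(F_\rho)\longrightarrow\Psi(Rp_!F_\rho)\longrightarrow\Psi(Rp_*F_\rho)\longrightarrow\bigoplus_{\alpha\in\Phi}Rp_*\Psi_\alpha(F_\rho)
\]
only finitely many summands are non-zero and all three arrows are isomorphisms.
\end{thm}

{\em Proof.} Choose an integral structure on $F$ and an integral compactification $B$ of~$X$ over $S$. We apply proposition~\ref{prop:uniform} with $Z=B_s$, taking for $\calR$ the cone of $Rf_!\to Rf_*$. Let $\calS$ be the union of the thin subsets that lemma~\ref{lem:GL} attaches to the finitely many complexes $\Psi^x(F)$ with $x\in\Xi$, and suppose $\rho|_T\notin\calS$. The character~$\rho$ takes values in a finite extension of $\calO$. The corresponding lattice in $L_\rho$, viewed as a sheaf of $\calO$-modules, is residually unipotent because its monodromy group is pro-$l$. So the proposition shows that $\calR(\Psi^x(F)_\rho)=0$ for {\em all} $x\in X(K)$. Since $A$ is proper, it follows that
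\[
 Rp_!\Psi_\alpha(F_\rho)\;\stackrel{\sim}{\longrightarrow}\;Rp_*\Psi_\alpha(F_\rho)\quad\textnormal{for all}\quad\alpha\in\Phi.
\]

By the factorization~\eqref{eq:factor} for $p:N^J\times_S Y\to Y$, any finite direct sum of these complexes is therefore a direct summand of $\Psi(Rp_!F_\rho)$. The endomorphism algebra of this constructible complex has finite dimension, so only finitely many of the summands are non-zero. By theorem~\ref{thm:bc} the first arrow is then an isomorphism.

\medskip

After enlarging $\calS$ the same holds for the Verdier dual of $F_\rho$. Dualizing back, we see that the source and the target of the third arrow are isomorphic. This arrow is a split epimorphism, so it is an isomorphism by a dimension count on stalks. The second arrow is then an isomorphism as well. \qed

\medskip

For an abelian scheme we have $T=0$ and $\calS=\varnothing$, and the theorem reduces to proper base change. In general we obtain a formula in which characters no longer appear. As usual $\chi$ denotes the Euler characteristic, for which it makes no difference whether we use compact supports.

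\begin{cor} \label{cor:euler}
For every $F\in\bfD(X_\eta)$ we have $\chi(\Psi_\alpha(F))=0$ for all but finitely many $\alpha\in\Phi$, and
\[
 \chi(F)\;=\;\sum_{\alpha\in\Phi}\chi(\Psi_\alpha(F)).
\]
\end{cor}

{\em Proof.} The Euler characteristic can be computed after reduction modulo $\varpi$, and a character of a pro-$l$-group has trivial reduction. So none of the terms changes if we replace $F$ by $F_\rho$, and we can apply theorem~\ref{thm:generic} with $Y=S$. \qed

\medskip

\section{Tannaka groups} \label{sec:tannaka}

Let $H$ be a semiabelian variety over an algebraically closed field in which $l$ is invertible. By~\cite[cor.~1.6]{RS}, a generic twist of any perverse sheaf on an abelian variety over such a field has its cohomology concentrated in degree zero. So the assumption of~\cite{Kr} is satisfied, and we recall the results of loc.~cit.~that we need. For $F\in\bfD(H)$ and generic $\rho\in\Pi(H)_l$ one has
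\begin{equation} \label{eq:gv}
 \dim H^r_c(H,F_\rho)\;=\;\chi(\pH^r(F))\quad\textnormal{for all}\quad r\in\bbZ
\end{equation}
by~\cite[th.~2.1 and cor.~2.3]{Kr}. In particular perverse sheaves have non-negative Euler characteristic. The complex $F$ is {\em negligible} if all the numbers in~\eqref{eq:gv} vanish. Let $\bfDbar(H)$ and $\bfPbar(H)$ be the quotients of the derived category and of the category of perverse sheaves by the negligible objects. The convolution $F*_!F'=Rm_!(F\boxtimes F')$ induces a tensor product $*$ on both, and $\bfPbar(H)$ is rigid. For $P\in\bfPbar(H)$, the subquotients of the tensor constructions on $P$ form a category $\langle P\rangle$ with a fibre functor $\omega$ of dimension $\chi$, and $G(P)$ is its Tannaka group~\cite[sect.~5]{Kr}.

\medskip

These notions extend to the group $N_s$. Let $\bfPbar(N_s)$ be the category of families $(Q_\alpha)_{\alpha\in\Phi}$ with $Q_\alpha\in\bfPbar(N_s^\alpha)$ and almost all $Q_\alpha$ equal to zero, with the product
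\[
 (Q*Q')_\gamma\;=\;\bigoplus_{\alpha+\beta=\gamma}Rm_!(Q_\alpha\boxtimes Q'_\beta),
\]
and define $\bfDbar(N_s)$ similarly. Since $X(k)$ is divisible, there is a splitting $N_s\cong X_s\times\Phi$. It identifies $\bfPbar(N_s)$ with the tensor category of $\Phi$-graded objects of $\bfPbar(X_s)$. Hence $\bfPbar(N_s)$ is rigid, and each of its objects $Q$ has a Tannaka group $G(Q)$.

\begin{thm} \label{thm:tensor}
For any semiabelian scheme $X\to S$, the nearby cycles on the N\'eron model define an exact faithful tensor functor
\[
 \Psit:\quad\bfPbar(X_\eta)\;\longrightarrow\;\bfPbar(N_s),\quad P\mapsto(\Psi_\alpha(P))_{\alpha\in\Phi},
\]
which is compatible with the associativity, commutativity and unit constraints and preserves the Euler characteristic. In particular, for every $P\in\bfPbar(X_\eta)$ we have a closed immersion $G(\Psit(P))\hookrightarrow G(P)$.
\end{thm}

{\em Proof.} For a perverse sheaf $P$ all the $\Psi_\alpha(P)$ are perverse, so all terms in corollary~\ref{cor:euler} are non-negative. Hence almost all $\Psi_\alpha(P)$ are negligible, and all of them are if $P$ is. Thus $\Psit$ descends to a $t$-exact functor $\bfDbar(X_\eta)\to\bfDbar(N_s)$. On $\bfPbar(X_\eta)$ it is exact and preserves the Euler characteristic. So it sends non-zero objects to non-zero objects and is therefore faithful.

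\medskip

For perverse sheaves $P$ and $Q$, the K\"unneth isomorphism and the base change morphism for the group law of $N$ give natural morphisms
\[
 \mu_{\alpha\beta}:\;\;Rm_!(\Psi_\alpha(P)\boxtimes\Psi_\beta(Q))\;\longrightarrow\;\Psi_{\alpha+\beta}(P*_!Q).
\]
Together they define $\mu:\Psit(P)*\Psit(Q)\to\Psit(P*Q)$. The compatibilities of $\bc$ noted after~\eqref{eq:factor} show that $\mu$ respects the associativity and commutativity constraints. The unit object, the skyscraper sheaf at the origin, is clearly preserved. It remains to prove that $\mu$ is an isomorphism.

\medskip

Choose a finite set $J\ni0$ such that $\Psi_\alpha(P)$ and $\Psi_\alpha(Q)$ are negligible for $\alpha\notin J$. For generic $\rho\in\Pi(X_\eta)_l$, theorem~\ref{thm:generic}, equation~\eqref{eq:gv} and corollary~\ref{cor:euler} give
\[
 \sum_{\alpha\in\Phi}\dim H_c^\bullet(N_s^\alpha,\Psi_\alpha(P_\rho))\;=\;\dim H_c^\bullet(X_\eta,P_\rho)\;=\;\chi(P)\;=\;\sum_{\alpha\in J}\chi(\Psi_\alpha(P)).
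\]
For $\alpha\in J$ each term on the left is at least as large as the corresponding term on the right. So the terms with $\alpha\notin J$ vanish, and likewise for $Q$. Since $m^*L_\rho\cong L_\rho\boxtimes L_\rho$, the twists of the $\mu_{\alpha\beta}$ induce the first arrow in
\begin{align*}
 \bigoplus_{\alpha,\beta\in J}H_c^\bullet(N_s^\alpha\times N_s^\beta,\Psi(P_\rho\boxtimes Q_\rho))
 &\;\longrightarrow\;\bigoplus_{\gamma\in\Phi}H_c^\bullet(N_s^\gamma,\Psi_\gamma(P*_!Q)_\rho)\\
 &\;\longrightarrow\;H_c^\bullet(X_\eta,(P*_!Q)_\rho)\;=\;H_c^\bullet(X_\eta\times X_\eta,P_\rho\boxtimes Q_\rho).
\end{align*}
The second arrow is an isomorphism for generic $\rho$ by theorem~\ref{thm:generic}. The composite is the base change morphism for the semiabelian scheme $X\times_S X$, whose N\'eron model is $N\times_S N$. By the K\"unneth formula the components outside $J\times J$ have no cohomology, so the composite is an isomorphism by theorem~\ref{thm:bc}. Hence the first arrow is an isomorphism too. For each $\gamma$, the cone of the sum of the $\mu_{\alpha\beta}$ with $\alpha,\beta\in J$ and $\alpha+\beta=\gamma$ thus has no cohomology with compact support after a generic twist. By~\eqref{eq:gv} it is negligible, as required.

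\medskip

Finally, every object of $\langle\Psit(P)\rangle$ is a subquotient of the image of an object of $\langle P\rangle$. So the induced homomorphism of Tannaka groups, which is well-defined up to conjugation, is a closed immersion by~\cite[prop.~2.21~(b)]{DM}. \qed

\medskip

If we choose a splitting of $N_s$ and forget the grading, we get an exact faithful tensor functor $\bfPbar(X_\eta)\to\bfPbar(X_s)$. This extends the functor of~\cite[th.~6.4]{Kr} from the admissible objects to all objects. But the grading is worth keeping. Let us call $\alpha\in\Phi$ a {\em weight} of $P$ if $\chi(\Psi_\alpha(P))\neq0$, and let $\Phi_P\subseteq\Phi$ be the subgroup generated by the finitely many weights.

\begin{cor} \label{cor:groups}
For $P\in\bfPbar(X_\eta)$, the diagonalizable group $D(P)=\Hom(\Phi_P,\bbG_m)$ is a central subgroup of $G(\Psit(P))\subseteq G(P)$, and the following properties hold.\smallskip
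\begin{enumerate}
\item[\em (a)] The character $\alpha$ of $D(P)$ occurs in $\omega(P)$ with multiplicity $\chi(\Psi_\alpha(P))$.\smallskip
\item[\em (b)] The object $P$ is admissible if and only if $D(P)$ is trivial.\smallskip
\item[\em (c)] The group $G(\Psi_0(P))$ is the image of $G(\Psit(P))$ in the general linear group of the invariants $\omega(P)^{D(P)}$. In particular it is a subquotient of $G(P)$.
\end{enumerate}
\end{cor}

{\em Proof.} The objects of $\langle\Psit(P)\rangle$ are graded by $\Phi_P$, and morphisms and tensor products respect the grading. This defines a central homomorphism from $D(P)$ to $G(\Psit(P))$ which satisfies (a). It is an embedding since the weights generate $\Phi_P$. By corollary~\ref{cor:euler} we have $\chi(\Psi_0(P))=\chi(P)$ if and only if there are no non-zero weights, which gives (b). For (c) note that $\bfPbar(X_s)$ is the full subcategory of objects of degree zero in $\bfPbar(N_s)$, and that the direct summand $\Psi_0(P)$ of $\Psit(P)$ corresponds to the invariants. \qed

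\medskip

As an illustration, suppose that $G(P)^\circ$ acts irreducibly on $\omega(P)$, of dimension $d\geq2$, and that $\chi(\Psi_0(P))=d-1$. Then $P$ has a single non-zero weight $\alpha$, of multiplicity one. So $G(P)$ contains a pseudo-reflection whose determinant is different from $1$, and also from $-1$ if $2\alpha\neq0$. By~\cite[th.~1.4]{KaESDE} the derived group of $G(P)^\circ$ is then $\mathrm{SL}_d$ or $\mathrm{SO}_d$, and it is $\mathrm{SL}_d$ if $2\alpha\neq0$. We also obtain a semicontinuity statement over arbitrary bases.

\begin{cor}
Let $X'\to S'$ be a semiabelian scheme over any scheme on which $l$ is invertible, and let $P$ be a ULA complex on $X'$ whose geometric fibres are perverse. If $t\in S'$ specializes to $t'$, then over the algebraic closures of the residue fields the group $G(P_{t'})$ is a subquotient of $G(P_t)$.
\end{cor}

{\em Proof.} The local ring at $t'$ of the closure of $t$ is dominated by a valuation ring $V$ of $\overline{\kappa(t)}$ with residue field $\overline{\kappa(t')}$. The pull-back of $P$ to $V$ is ULA, so $P_{t'}\cong\Psi_0(P_t)$ and corollary~\ref{cor:groups}~(c) applies. \qed

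\medskip

In these statements the word subquotient cannot be replaced by subgroup, even for elliptic curves.

\begin{ex} \label{ex:optimal}
Let $X$ be the identity component of the N\'eron model of the Tate curve over $\overline{\bbF}_p[[q]]$ for an odd prime $p\neq l$, pulled back to the normalization $V$ of this ring in an algebraic closure. Then there is a perverse sheaf $P$ on $X_\eta$ such that $G(\Psi_0(P))$ is not isomorphic to any subgroup of $G(P)$.
\end{ex}

{\em Proof.} Choose $a,b,c\in X(V)$ with $2c=a+b$ such that the reductions of $a$ and $b$ in $X_s=\bbG_m$ satisfy $\bar a/\bar b\neq\pm1$. The square root of a rational function on $X$ with divisor $[a]+[b]-2[c]$ defines a quadratic local system on the complement of the sections $a$ and $b$, tamely ramified along both. Its extension by zero, shifted by one, is ULA over $S$. So the generic fibre $Q_0$ of this complex and its special fibre $\Psi_0(Q_0)$ are irreducible perverse sheaves of Euler characteristic two, and $Q_0$ is admissible. The singular set $\{\bar a,\bar b\}$ of $\Psi_0(Q_0)$ is not stable under any non-trivial translation. By~\cite[cor.~8.3]{KaCE} this implies that the identity component of $G(\Psi_0(Q_0))\subseteq\mathrm{GL}_2$ acts irreducibly, so it contains $\mathrm{SL}_2$.

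\medskip

Let $Q$ be the translate of $Q_0$ by a point of $X(K)\setminus X(V)$, and let $P$ represent the object $Q\oplus(Q*Q^\vee)$. Then $G(P)=G(Q)\subseteq\mathrm{GL}_2$. On the other hand $\Psi_0(Q)$ is negligible and $Q*Q^\vee\cong Q_0*Q_0^\vee$, so $\Psi_0(P)\cong\Psi_0(Q_0)*\Psi_0(Q_0)^\vee$. Hence $G(\Psi_0(P))=\mathrm{PGL}_2$, which has no faithful representation of dimension two. \qed

\medskip

\section{Appendix: Locally acyclic extensions} \label{sec:appendix}

We still have to prove lemma~\ref{lem:models}. The models form a cofiltered system. For a model $B'$, the normalization $B'^+$ in $\Omega$ is the limit of the models which are finite over $B'$. Besides~\cite[th.~1.7]{HS} we will use two facts about constructible complexes over $\calO_n$. The ULA property is equivalent to the classical condition on Milnor fibres after every base change~\cite[th.~1.6]{HS}, and the category of ULA complexes commutes with filtered limits of base schemes along affine transition maps~\cite[prop.~1.8]{HS}.

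\medskip

{\em Proof of lemma~\ref{lem:models}.} {\em (a)} Let $\xi$ denote the embedding of the generic fibre $W\times_S\Spec(\Omega)$ in $W\times_S B'^+$. The local rings of $B'^+$ are strictly Henselian with fraction field $\Omega$. So any complex $\calE$ which is locally acyclic over an open subset of~$B'^+$ satisfies $\calE\cong R\xi_*\xi^*\calE$ there, by the very definition of local acyclicity. Hence the only candidate for the extension is
\[
 \calE_n\;=\;R\xi_*(E_n|_{W\times_S\Spec(\Omega)}),
\]
and over the preimage of $U$ this complex agrees with the pull-back of $E_n$.

\medskip

We begin with $n=1$. Every valuation ring $V'\supseteq V$ of $\Omega$ has a centre on each model, and it is the filtered union of the coordinate rings of the affine open neighbourhoods of these centres. The generic fibre of $E_1$ has a ULA extension over~$V'$, hence also over a neighbourhood of the centre in some model. The Riemann-Zariski space of all the $V'$ is quasi-compact, so finitely many such neighbourhoods suffice. Let $B'$ be a model which dominates the finitely many models involved. The preimages of our neighbourhoods cover $B'$ since each of its points is a centre. By the uniqueness shown above, $\calE_1$ is therefore constructible and ULA over $B'^+$. It descends, together with its identification with $E_1$ over $U$, to a model $B_1$ finite over~$B'$. Note that $B^+=B'^+$.

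\medskip

By induction, the exact triangles $\calE_1\to\calE_{n+1}\to\calE_n$ show that each $\calE_n$ has bounded constructible cohomology and is locally acyclic after every base change. Its pull-back to a valuation ring of $\Omega$ is then the direct image from the generic fibre, which has finite Tor-dimension by~\cite[th.~1.7]{HS}. Since each point of $B^+$ is the centre of such a valuation ring, $\calE_n$ has finite Tor-dimension. So it is ULA and descends to a model $B_n$ finite over $B_1$. The isomorphisms $\calE_n\otimes\calO_1\cong\calE_1$ and $\gamma^*\calE_n\cong\calE_n$ exist on the generic fibre, and they extend by uniqueness.

\medskip

{\em (b)} Let $b$ be a closed point in the special fibre of a model, and choose an affine neighbourhood $\Spec(V[z_1,\dots,z_r]/\mathfrak a)$ with $z_i(b)=0$ for all $i$. Let $h\neq0$ be a function on it whose non-vanishing locus in the generic fibre lies over $U$. Choose a valuation ring of the function field that dominates the local ring at $b$, and hence dominates~$V$. The generic point is then a solution of the conditions
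\[
 \mathfrak a(z)=0,\quad h(z)\neq0,\quad |z_1|<1,\;\dots,\;|z_r|<1
\]
in a valued extension of $K$. By Robinson's theorem~\cite{Ro}, an algebraically closed field with a non-trivial valuation is existentially closed among valued fields. So there is a solution in $K$, and this is the required section.

\medskip

{\em (c)} Let $\nu:B^\nu\to B_1$ be the normalization of $B_1$ in its own function field, and let $\Sigma^\nu$ be the preimage of $\Sigma$ in $W'\times B_s^\nu$. The morphism $\Sigma^+\to\Sigma^\nu$ is integral and surjective, and its fibres are the $\Gamma$-orbits. So the invariant open and closed subsets of $\Sigma^+$ correspond to the open and closed subsets of $\Sigma^\nu$. By base change for the integral morphism $\nu$ we have
\[
 H^0(\Sigma^\nu,\bbF_l)\;=\;H^0(\Sigma,\pr^*((\nu_*\bbF_l)|_{B_{1,s}})).
\]
Let $o:O\hookrightarrow B_{1,\eta}$ be a smooth dense open subset. Since $B^\nu$ is normal, the direct image of $\bbF_l$ from $O$ to $B^\nu$ is the constant sheaf. Hence
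\[
 (\nu_*\bbF_l)|_{B_{1,s}}\;\cong\;\calH^0(\Psi(o_*\bbF_l)),
\]
which is constructible. So the above cohomology group is finite, and this proves the first claim.

\medskip

Any open and closed subset of $\Sigma^+$ is the preimage of an open and closed subset over some model $B'$ finite over $B_1$. If it is non-empty, the latter contains a closed point $(w,b)$. By (b) we have $b=\sigma'(s)$ for a section $\sigma'$ of $B'$ lying over some $x\in X(K)$. Since $B^+\to B'$ is integral and surjective and $K$ is algebraically closed, $\sigma'$ lifts to a section $\sigma$ of $B^+$. The point $(w,\sigma(s))$ then lies in the given subset. \qed

\medskip

\end{document}
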